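\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=27mm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{known}{Andersson's universality theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\vs}{{\bm s}}
\newcommand{\vt}{{\bm t}}
\newcommand{\vx}{{\bm x}}
\newcommand{\val}{{\bm\alpha}}
\newcommand{\vtau}{{\bm\tau}}
\newcommand{\one}{\mathbf 1}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\Sig}{\operatorname{Sig}}
\newcommand{\hgt}{\operatorname{ht}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Unconditional universality of the multiple Hurwitz\\ zeta-function for all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

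\begin{document}
\maketitle

\begin{abstract}
We prove that the multiple Hurwitz zeta-function of depth $n\ge2$ is universal in $n$ complex variables for all positive parameters, including algebraic irrational ones, with no unproved hypothesis. Universality holds in the tube given by $\Re(s_j+\dots+s_n)>(n-j+1)/2$ for all $j$ and $\Re(s_1+\dots+s_n)<n$. This tube strictly contains the product of the strips $1/2<\Re s_j<1$, and the bound $n$ is optimal.
\end{abstract}

\tableofcontents

\section{Introduction and Main results}

\subsection{Classical Voronin universality}
Let $D=\{s:1/2<\Re s<1\}$. Voronin \cite{Vor} discovered that vertical shifts of the Riemann zeta-function approximate arbitrary zero-free analytic functions on discs in $D$. Bagchi \cite{Bag} and Gonek \cite{Gon} extended this to the Hurwitz zeta-function $\zeta(s,\alpha)$ with rational or transcendental $\alpha$. Gonek conjectured the same for algebraic irrational $\alpha$, where weaker forms are due to Sourmelidis--Steuding \cite{SS} and Mine \cite{Mine}.

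For $\val=(\alpha_1,\dots,\alpha_n)$ with $\alpha_j>0$, the multiple Hurwitz zeta-function is the meromorphic continuation \cite{AI} of
\[
\zeta_n(\vs;\val)=\sum_{0\le k_1<\dots<k_n}\ \prod_{j=1}^n(k_j+\alpha_j)^{-s_j}.
\]
The choice $\val=(1,\dots,1)$ gives the Euler--Zagier function. We write $\sigma_j=\Re s_j$. For the value distribution of one-variable specializations, see Nakamura--Pa\'nkowski \cite{NP} and Endo \cite{Endo}.

\subsection{Voronin universality in $\C^n$}
Matsumoto asked whether $\zeta_n$ is universal in all its variables at once. The strongest answer in the literature, as far as we know, is \cite[Theorem 1]{And}.

\begin{known}
Let $n\ge2$ and let each $\alpha_j$ be rational or transcendental. Let $f$ be holomorphic on a Runge domain in $D^n$ that contains the compact set $K$. If $\alpha_{n-1}$ and $\alpha_n$ are both rational, assume either $\sigma_{n-1}+\sigma_n>3/2$ on $K$ or the Riemann hypothesis for a suitable family of Dirichlet $L$-functions. Then \eqref{univ} below holds for every $\varepsilon>0$.
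\end{known}

This leaves three restrictions: the nature of the parameters, the extra hypothesis in the rational case, and the region $D^n$. We remove all three.

\subsection{Main results}
Put
\[
\Omega_n=\Big\{\vs\in\C^n:\ \sigma_j+\dots+\sigma_n>\frac{n-j+1}2\ \ (1\le j\le n),\quad \sigma_1+\dots+\sigma_n<n\Big\}.
\]

\begin{thm}\label{T1}
Let $n\ge2$ and let $\alpha_1,\dots,\alpha_n$ be any positive real numbers. Let $K\subset\Omega_n$ be compact and let $f$ be a uniform limit on $K$ of polynomials. Then for every $\varepsilon>0$
\begin{equation}\label{univ}
\liminf_{T\to\infty}\frac1{T^n}\meas\Big\{\vt\in[0,T]^n:\max_{\vs\in K}|\zeta_n(\vs+i\vt;\val)-f(\vs)|<\varepsilon\Big\}>0.
\end{equation}
\end{thm}

Every function holomorphic on a Runge domain containing $K$ is admissible, and $D^n\subset\Omega_n$. So we have in particular the following.

\begin{cor}
For $n\ge2$ the Euler--Zagier multiple zeta-function is unconditionally universal on every Runge domain in $D^n$.
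\end{cor}

The tube $\Omega_n$ is much larger than $D^n$. For example $\Omega_2$ contains $(1.4,0.55)$ and $(-10,11.5)$. Its lower bounds describe where the squares of the terms of $\zeta_n$ are absolutely summable. For $n=2$ that boundary was proposed as an analogue of the critical line in \cite{IMN}. The upper bound is sharp.

\begin{thm}\label{T2}
If a compact set $K\subset\C^n$ has an interior point with $\sigma_1+\dots+\sigma_n>n$, then there is a polynomial $f$ for which the set in \eqref{univ}, with $\varepsilon=1$, has density zero.
\end{thm}

One can also use fewer shift parameters. Let $\Gamma_j\subset\R^+$ be the multiplicative group generated by the numbers $k+\alpha_j$, $k\ge0$.

\begin{thm}\label{T3}
Let $\vtau=(\tau_1,\dots,\tau_n)$ be non-zero linear forms on $\R^m$ with non-negative coefficients. Suppose that $\sum_j\tau_j\log u_j$, with $u_j\in\Gamma_j$, vanishes identically only if all $u_j=1$. Then Theorem \ref{T1} holds for the shifts $\zeta_n(\vs+i\vtau(\vt);\val)$, $\vt\in[0,T]^m$, with $T^m$ in place of $T^n$.
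\end{thm}

For $\vtau(t)=t(v_1,\dots,v_n)$ with $v_j>0$, the hypothesis excludes only countably many hyperplanes. By Baker's theorem \cite[Theorem 2.1]{Bak} it holds if the $\alpha_j$ are rational and the $v_j$ are algebraic and linearly independent over $\Q$. It also holds if the $v_j$ are rational and the $\alpha_j$ are algebraically independent, apart from at most one rational $\alpha_j$. Thus \cite[Theorems 2 and 3]{And}, which need $1-m/(2n)<\sigma_j<1$, extend to $\Omega_n$.

\section{Some preliminaries}

For a complex measure $\mu$ and an interval $I$ let
\[
\|\mu\|_I=\sup\Big(\sum_i|\mu(I_i)|^2\Big)^{1/2},
\]
where the supremum is over finite disjoint families of intervals $I_i\subset I$. Sequences are regarded as measures on the integers. Clearly
\begin{equation}\label{interp}
\|\mu\|_I^2\le|\mu|(I)\,\sup_{I_1\subset I}|\mu(I_1)|.
\end{equation}
The letters $N,M$ denote powers of two. We put $B_1=[0,2)$ and $B_N=[N,2N)$ for $N\ge2$.

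\begin{lem}\label{var}
Let $I\subset B_N$ be an interval.
\begin{enumerate}
\item[(a)] $\|\psi x\|_I\ll(\sup_I|\psi|+\operatorname{var}_I\psi)\|x\|_I$.
\item[(b)] $\big|\sum_{k_1<\dots<k_r\text{ in }I}\prod_jx_j(k_j)\big|\ll_r(\log2N)^{r-1}\prod_j\|x_j\|_I$.
\item[(c)] For a random sequence $x$, with $I_1$ running over the dyadic subintervals of $B_N$,
\[
\Ex\|x\|_{B_N}^2\ll\log2N\sum_{I_1}\Ex|x(I_1)|^2\ll(\log2N)^2\sum_{k,l\in B_N}|\Ex\,x(k)\overline{x(l)}|.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For (a), write $\psi$ as a combination of indicator functions of intervals.

For (b), we prove by induction that the bound holds for the $\ell^2$-norm of the iterated sums over any disjoint family of subintervals. For $r=1$ this is the definition. For $r\ge2$ bisect all the intervals repeatedly. Each tuple is first separated by exactly one bisection, and the tuples so separated contribute $r-1$ products of shorter iterated sums over the two halves. Apply Cauchy--Schwarz and the induction hypothesis on each of the $O(\log2N)$ levels. This bounds even the $\ell^1$-norm.

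For (c), cut each interval into $O(\log2N)$ dyadic intervals and use Cauchy--Schwarz.
\end{proof}

Fix a compact set $K\subset\Omega_n$. Choose $0<\kappa<1/4$ with $\sigma_j+\dots+\sigma_n\ge(n-j+1)(1/2+2\kappa)$ on $K$ for all $j$, and put $\beta=1/2+\kappa$. Let $E$ be the separable Banach space of sequences with norm
\[
\|x\|_E=\sum_NN^{-\beta}\|x\|_{B_N}.
\]
For a tuple of sequences $\vx=(x_1,\dots,x_n)$ put
\[
Z_{i,j}(I)=\sum_{k_{i+1}<\dots<k_j\text{ in }I}\ \prod_{l=i+1}^j\frac{x_l(k_l)}{(k_l+\alpha_l)^{s_l}},\qquad Z_{i,i}=1,\qquad W_j(X)=Z_{0,j}([0,X)).
\]
Splitting the tuples at $X$ gives
\begin{equation}\label{chen}
W_j(X')=\sum_{i=0}^jW_i(X)\,Z_{i,j}([X,X'))\qquad(X<X').
\end{equation}

\begin{lem}\label{cont}
Uniformly for $\vs\in K$ and $X\ge1$,
\[
Z_{i,n}(I)\ll\prod_{l>i}\|x_l\one_I\|_E,\qquad W_j(X)\ll X^{\sum_{l>j}(\sigma_l-\beta)}\prod_{l\le j}\|x_l\one_{[0,X)}\|_E.
\]
In particular $Z(\vx)=W_n(\infty)$ is a continuous multilinear map $E^n\to C(K)$.
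\end{lem}

\begin{proof}
If $1\le N_{i+1}\le\dots\le N_n$, then $\prod_{l>i}N_l^{\beta-\sigma_l}\le\prod_{l>i}N_l^{-\kappa}$, by the choice of $\kappa$ and partial summation of the logarithms. Split the sums according to the blocks $B_{N_l}\ni k_l$ and use Lemma \ref{var}(a),(b). For the second bound apply the same inequality with $N_l$ replaced by $X$ for $l>j$.
\end{proof}

Let $\omega_j$ be independent Haar distributed characters of the discrete groups $\Gamma_j$, and put $X_j(k)=\omega_j(k+\alpha_j)$. For each $j$ these variables are orthonormal, so $X_j\in E$ almost surely by Lemma \ref{var}(c). Let $\Sigma_j\subset E$ be the support of the law of $X_j$. Its elements are unimodular sequences.

\section{The proof of Theorems \ref{T1} and \ref{T3}}

We use Bagchi's probabilistic method \cite{Bag}; for the random model with algebraic parameter compare \cite{Mine}. The theorems rest on two lemmas.

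\begin{lem}\label{limit}
Let $\vtau$ be as in Theorem \ref{T3} and let $\vt$ be uniform in $[0,T]^m$. As $T\to\infty$, the function $\zeta_n(\cdot+i\vtau(\vt);\val)$ converges in distribution in $C(K)$ to $Z(X_1,\dots,X_n)$.
\end{lem}

The shifts that meet a singularity have density zero and are ignored.

\begin{lem}[Fundamental lemma]\label{fund}
For every polynomial $f$ and $\varepsilon>0$ there are $x_j\in\Sigma_j$ with $\max_K|Z(\vx)-f|<\varepsilon$.
\end{lem}

\noindent\emph{Proof of Theorems \ref{T1} and \ref{T3}.}
Theorem \ref{T1} is the case $\vtau(\vt)=\vt$, and we may assume that $f$ is a polynomial. By Lemmas \ref{cont} and \ref{fund}, the set of $\vx$ with $\max_K|Z(\vx)-f|<\varepsilon$ is open and meets $\prod_j\Sigma_j$. So it has positive probability. Lemma \ref{limit} and the portmanteau theorem finish the proof. \qed

\section{Sketch of the fundamental lemma, and its parameters}\label{setup}

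\subsection{Sketch}
We cut a long range of integers into short segments. On each segment we make the lower-order iterated sums negligible and prescribe the sum of depth $n$. The contributions of the segments then add up, and they approximate any polynomial when $\sigma_1+\dots+\sigma_n<n$. The prescribed sums come from commutators. This develops the arrangement of monomials in \cite[Lemma 20]{And}, in the language of Chen's iterated integrals \cite{Chen} and Young's variation norms \cite{Young}.

The values $x_j(k)$ obey multiplicative relations, so a bias put into $x_j$ disturbs other terms and cannot simply be switched off. We lower it gradually instead. For irrational $\alpha_j$ the disturbance is smaller than the bias by a power, and a fixed point argument removes its effect. For rational $\alpha_j$ there is no such gain. While its bias is being lowered we make that index \emph{passive}, and the other sequences are chosen so as not to interact with it.

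\subsection{Parameters}
Choose $\Theta\in(\beta,1)$ and $\nu$ with $\max_K(\sigma_1+\dots+\sigma_n)<\nu<n\Theta$. Then choose, in this order,
\[
\lambda,\qquad\gamma,\qquad g=\gamma\kappa/30,\qquad\eta=g/(20n),\qquad\delta,\qquad J,\qquad R.
\]
Each of $\lambda,\gamma,\delta>0$ is sufficiently small in terms of $\val$ and everything before it. The integer $J$ and the power of two $R$ are sufficiently large in the same sense. Implied constants may depend on all these, but $O(\lambda)$ in an exponent has an absolute constant.

By repeated bisection, cut $B_N$ into $\asymp N^\delta$ equal \emph{segments}, each segment into $R$ equal \emph{cells}, and, for large $N$, the cells into equal \emph{fine intervals} of length $\asymp N^{1-\gamma}$. The left endpoint of a segment $I$ is $k_I$.

Choose $1/2+\kappa/4=\vartheta_0<\dots<\vartheta_H=\Theta$ with steps at most $\eta$, and put $L=2H+1$. Take powers of two $T_0<T_1<\dots<T_{nL+1}=T_*$, with $T_0$ sufficiently large and each $T_{l+1}$ sufficiently large in terms of $T_l$. Implied constants do not depend on the $T_l$ unless indicated. We call $[T_l,T_{l+1})$ \emph{stage} $l$. The stages $(n-j)L\le l<(n-j+1)L$ form the \emph{period} of $j$.

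In each stage each index $j$ is active or passive, and has an \emph{exponent} $\theta=\theta_j$:
\begin{itemize}
\item If $\alpha_j$ is irrational, $j$ is always active. Its exponents are $\vartheta_0,\vartheta_1,\dots,\vartheta_H,\dots,\vartheta_1,\vartheta_0$ in stages $0,\dots,2H$, and $\vartheta_0$ afterwards.
\item If $\alpha_j$ is rational, $j$ is active with exponent $\Theta$ before its period. During its period it is passive, with exponents $\vartheta_H$ ($H+1$ times), $\vartheta_{H-1},\dots,\vartheta_0$. Afterwards it is active with exponent $1/2+\kappa/2$.
\end{itemize}
At most one index is passive at a time, and none in the last stage. In stage $H$ all exponents equal $\Theta$. We call $j$ rational or irrational according to $\alpha_j$.

A \emph{pattern} for an active index on a segment $I\subset B_N$ is a sequence $a$, constant on cells, with $|a|\le N^{\theta-1}$. We say that $x$ \emph{follows} $a$ on $I$ if
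\[
\|x-a\|_I\le N^{\theta-g}.
\]

\section{Irrational parameters}

\begin{lem}\label{irr}
Let $\alpha=\alpha_j$ be irrational, $x^0\in\Sigma_j$ and $\varepsilon_1>0$, and let $T_0$ be large also in terms of these. To each family of patterns on the segments of $[T_0,T_*)$ one can assign continuously an $x\in\Sigma_j$ which follows all of them and satisfies
\[
\|(x-x^0)\one_{[0,T_0)}\|_E<\varepsilon_1,\qquad\|x\one_{[T_*,\infty)}\|_E\ll T_*^{-\kappa/4}.
\]
\end{lem}

\begin{proof}
First let $\alpha$ be algebraic of degree $d\ge2$. The idea of controlling a term through a prime ideal reserved for it is due to Cassels \cite{Cas}.

\smallskip\noindent\emph{Step 1: the controlled terms.}
Consider the primes $p$ that split completely in $\Q(\alpha)$ and do not divide a fixed denominator of $\alpha$. They have positive natural density. Let $v_p$ be the valuation at one prime ideal above $p$. For each $r\ge1$, the condition $v_p(k+\alpha)\ge r$ defines one class modulo $p^r$. Also $v_p(k+\alpha)\ge0$, and taking norms gives
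\begin{equation}\label{norm}
\prod_pp^{v_p(k+\alpha)}\ll(k+1)^d.
\end{equation}
We say that $p$ \emph{meets} $k$ if $v_p(k+\alpha)>0$. By the divisor bound, the primes meeting $k$ have $k^{o(1)}$ subsets.

Take independent variables $\varpi_p$, uniform on $[0,1]$, and put $S(\theta)=\{p:\varpi_p\le p^{\theta+2\lambda-1}\}$. Let $c=1/160$. Almost surely the following hold for each $\theta\in\{\vartheta_0,\dots,\vartheta_H\}$.
\begin{enumerate}
\item[(i)] For large $P$, $S(\theta)$ has $\asymp P^{\theta+2\lambda}/\log P$ elements in $[P,3P/2)$.
\item[(ii)] For $u=1\pm c$, there are $\ll M^{1+u(\theta-1)+O(\lambda)}$ integers $m\in B_M$ such that the primes of $S(\theta)$ meeting $m$ have product at least $M^{u-\lambda}$.
\item[(iii)] Let $P=N^{1-\lambda}$. There are $\ll P^{\theta+2\lambda-1}N^{1-\lambda(1-\Theta)/4}$ pairs $(p,k)$, with $p\in S(\theta)\cap[P,3P/2)$ and $k\in B_N$, such that $k$ is met by $p$ and by another prime $p'\in S(\Theta)$ with $p'>N^{\lambda/2}$.
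\end{enumerate}
Here (i) follows from Chernoff's inequality. For (ii), a set of primes with product $Y$ lies in $S(\theta)$ with probability $Y^{\theta+2\lambda-1}$. For (iii), each $k$ has $O(1)$ candidates $p'$, each selected with probability at most $N^{-\lambda(1-\Theta)/3}$. In both cases apply Markov's inequality and Borel--Cantelli. Fix such an outcome, and discard finitely many primes so that $\sum_{p\in S(\Theta)}1/p<1/10$.

Let $C\subset B_N$ be a fine interval in a stage with exponent $\theta$, and let $p\in S(\theta)\cap[P,3P/2)$ with $P=N^{1-\lambda}$. The $k\in C$ met by $p$ form a progression with $\asymp N^{\lambda-\gamma}$ terms. At most a fifth of them are met by primes of $S(\Theta)$ up to $N^{\lambda/2}$, and at most one has $v_p\ge2$. As $\gamma<\lambda(1-\Theta)/5$, (iii) shows that for at least half of these $p$ some $k\in C$ has $v_p(k+\alpha)=1$ and is met by no other prime of $S(\Theta)$. By (i) this gives more than $4N^\theta$ primes for each $C$.

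So we can greedily choose, in every fine interval $C\subset[T_0,T_*)$, four disjoint sets (\emph{colours}) of $\lfloor N^{\theta-1}|C|\rfloor$ such integers $k$, with distinct primes $p_k$. Different blocks use disjoint ranges of primes. Let $\cA$ be the finite set of all chosen $k$. Then
\begin{equation}\label{private}
v_{p_k}(k'+\alpha)=\one_{k=k'}\qquad(k,k'\in\cA).
\end{equation}

\smallskip\noindent\emph{Step 2: few relations.}
Give the ranges $[0,T_0)$ and $[T_*,\infty)$ the exponent $\vartheta_0$, and treat them as stages. Let $M\ge M_0=T_0^{1/(4d)}$ lie in a stage with exponent $\theta$. Let $\theta^*\le\theta+\eta$ be the largest exponent of this stage and its neighbours. By \eqref{norm} and the growth of the $T_l$, the primes $p_k$ meeting an element of $B_M$ lie in $S(\theta^*)$, apart from a set with product at most $M^\lambda$.

For $U\subset\cA$ write $\langle U\rangle=\prod_{k\in U}p_k$ and $\Pi_U=\prod_{k\in U}(k+\alpha)$. Call distinct $m,m'\in B_M\setminus\cA$ \emph{related} if
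\[
(m+\alpha)/(m'+\alpha)=\Pi_U/\Pi_V
\]
for some disjoint $U,V\subset\cA$. We claim that the number of related pairs is
\begin{equation}\label{pairs}
\ll M^{2\theta^*-(1-\Theta)/80+O(\lambda)}.
\end{equation}
By \eqref{private}, the primes of $U$ meet $m$ and those of $V$ meet $m'$. By (i) and Rankin's trick there are $\ll Y^{\theta^*}M^{O(\lambda)}$ possible sets $U$ with $\langle U\rangle\le Y$, for $1\le Y\le M^2$.

Irrationality enters through the following fact. \emph{If $b\in\Q(\alpha)$ and $b\ne1$, then $m+\alpha=b(m'+\alpha)$ has at most one solution in positive integers, and $\log m'\le4\hgt(b)+O(1)$.} Here $\hgt$ is the logarithmic Weil height. To see this, apply an embedding $\alpha\mapsto\tilde\alpha\ne\alpha$, $b\mapsto\tilde b$ and subtract:
\[
(b-\tilde b)m'=\alpha-\tilde\alpha-b\alpha+\tilde b\tilde\alpha.
\]
If $b=\tilde b$ this forces $b=1$. Otherwise it determines $m'$ and bounds its height.

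By symmetry assume $\langle U\rangle\le\langle V\rangle$. There are three cases.

If $\langle U\rangle>M^{1+c}$, then (ii), applied to $m$ and to $m'$, gives $\ll M^{2\theta^*-2c(1-\theta^*)+O(\lambda)}$ pairs.

If $\langle V\rangle<M^{1-c}$, we count the pairs $(U,V)$, since they determine $(m,m')$. This gives $\ll M^{2\theta^*(1-c)+O(\lambda)}$.

Otherwise $\langle U\rangle\le M^{1+c}$ and $\langle V\rangle\ge M^{1-c}$. By (ii) there are $\ll M^{\theta^*+c(1-\theta^*)+O(\lambda)}$ choices of $(m',V)$. Split $U=U_1\sqcup U_2$ so that $\langle U_2\rangle\le M^{1+c-1/40}$, and either $U_1$ is a singleton or $\langle U_1\rangle\le M^{1/20}$. (Remove one prime of size at least $M^{1/40}$ if there is one. If not, remove primes until their product reaches $M^{1/40}$ or none is left.) Once $(m',V,U_2)$ is fixed, we have $m+\alpha=b\,\Pi_{U_1}$ with $b$ fixed. Singletons $U_1$ give at most one $m$, because $b=1$ would mean $m\in\cA$. The other sets $U_1$ also give at most one $m$. Indeed $\hgt(k+\alpha)\le2\log p_k$, so for two distinct values the quotient $(m_1+\alpha)/(m_2+\alpha)$ would have height at most $\frac15\log M$. This forces $m_2\ll M^{4/5}$, which is false. So this case gives $\ll M^{2\theta^*+c-\theta^*/40+O(\lambda)}$ pairs.

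Since $1/2<\theta^*\le\Theta$, all three bounds imply \eqref{pairs}.

\smallskip\noindent\emph{Step 3: a Riesz product.}
Let the character $\omega$ of $\Gamma_j$ have density $\prod_{k\in\cA}(1+\Re\omega(k+\alpha))$ with respect to Haar measure. By \eqref{private} the numbers $k+\alpha$, $k\in\cA$, are multiplicatively independent, so this is a probability density. Put $r(m)=\omega(m+\alpha)-\frac12\one_\cA(m)$. The variables $r(k)$, $k\in\cA$, are orthogonal. For distinct $m,m'\in B_M\setminus\cA$, the variables $r(m),r(m')$ are orthogonal unless $m,m'$ are related.

Let $z$ assign a unimodular number to each pair (cell, colour), and let $z_k$ be the number belonging to $k\in\cA$. Define a character $\chi_z(u)=\prod_{k\in\cA}z_k^{v_{p_k}(u)}$ of $\Gamma_j$, and put
\begin{equation}\label{xz}
x_z(m)=(\omega\chi_z)(m+\alpha)=\tfrac12z_m\one_\cA(m)+r_z(m),\qquad r_z(m)=\chi_z(m+\alpha)r(m).
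\end{equation}
The \emph{type} of $m$ is the list of the sums $\sum_kv_{p_k}(m+\alpha)$, one for each pair (cell, colour). It determines $\chi_z(m+\alpha)$ for every $z$. The block $B_N$ carries $O(N^\delta)$ such pairs, and its primes $p_k$ exceed $N^{1/2}$. So \eqref{norm} and Rankin's trick with exponent $4\delta$ show that $O(M^{4d\delta})$ types occur in $B_M$. Split $r$ by type and by membership of $\cA$. Cauchy--Schwarz, Lemma \ref{var}(c) and \eqref{pairs} give
\[
\Ex\sup_z\|r_z\|_{B_M}^2\ll M^{5d\delta}\big(M+M^{2\theta+2\eta-(1-\Theta)/80+O(\lambda)}\big)\ll M^{2\theta-4g}.
\]
Hence, with probability tending to $1$ as $T_0\to\infty$,
\begin{equation}\label{noise}
\sup_z\|r_z\|_{B_M}\le M^{\theta-3g/2}\qquad\text{for all }M\ge M_0.
\end{equation}

No $p_k$ meets a block $B_M$ with $M<M_0$. On these blocks $x_z(m)=\omega(m+\alpha)$, and by \eqref{private} these values have the same joint law as under Haar measure. Since $x^0\in\Sigma_j$, the event $\sum_{M<M_0}M^{-\beta}\|x_z-x^0\|_{B_M}<\varepsilon_1/2$ has probability bounded below independently of the $T_l$. Also, the law of $\omega\chi_z$ is absolutely continuous, so almost surely $x_z\in\Sigma_j$ for a countable dense set of $z$. Fix $\omega$ with these two properties and \eqref{noise}. By \eqref{noise} the map $z\mapsto x_z\in E$ is continuous, so all $x_z$ lie in $\Sigma_j$. Both $E$-norm bounds of the lemma also follow from \eqref{noise}.

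If a pattern takes the value $N^{\theta-1}(u+iv)$ on a cell, give the four colours there the numbers $u\pm i\sqrt{1-u^2}$ and $i(v\pm i\sqrt{1-v^2})$. Then $\frac12z\one_\cA-a$ has sum $O(1)$ and total variation $O(N^{\theta-\gamma})$ on each fine interval. By \eqref{interp} its norm on $B_N$ is $O(N^{\theta-\gamma/2})$. So $x_z$ follows the patterns, by \eqref{xz} and \eqref{noise}.

If $\alpha$ is transcendental, the $k+\alpha$ generate $\Gamma_j$ freely. Choose the colours arbitrarily, with the same sizes, and let $v_{p_k}$ mean the exponent of $k+\alpha$. There are no related pairs, and Step 3 applies with $d=1$.
\end{proof}

\section{Rational parameters}\label{secrat}

Let $\alpha_j=b_0/q$ in lowest terms. A completely multiplicative unimodular function $x$ with $x(p)=1$ for $p\mid q$ gives the sequence $k\mapsto x(qk+b_0)$. For an interval $C$ put $C'=qC+b_0$. Below, $b$ is a reduced class modulo $q$ with indicator $\one_b$, all sums are over integers coprime to $q$, and $\mu$ is the M\"obius function.

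We need two classical facts \cite{Pra}. For small $\gamma$ and large $y$, an interval $[y,y+Y]$ with $y^{1-2\gamma}\le Y\le y$ contains $\asymp Y/\log y$ primes of each class $b$ (Hoheisel's theorem for a fixed modulus). Any interval of length $Y\ge2$ contains $O(Y/\log Y)$ primes (Brun--Titchmarsh).

\subsection{The starting function}
By Lemma \ref{var}(c), almost every character $\xi$ of $\Q^+$ satisfies, for all $\varepsilon'>0$, $b$ and $r\ge1$,
\begin{equation}\label{generic}
\|\xi\one_b\|_{[1,y]}+\|\mu\xi\one_b\|_{[1,y]}\ll_{\varepsilon'}y^{1/2+\varepsilon'},\qquad\sum_{p\le y,\ p\equiv b}\xi(p)^r\ll_{\varepsilon'}r^2y^{1/2+\varepsilon'}.
\end{equation}
Let $x$ differ from $\xi$ at finitely many primes, and put $\Delta_p=x(p)-\xi(p)$. Then $x=\xi*F$ and $\mu x=\mu\xi*\tilde F$, with $F,\tilde F$ multiplicative and $|F(p^r)|=|\tilde F(p^r)|=|\Delta_p|$. So for fixed $\vartheta>1/2$,
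\begin{equation}\label{conv}
\|x\one_b\|_{[1,y]}+\|\mu x\one_b\|_{[1,y]}\ll y^\vartheta\exp\Big(O\Big(\sum_p|\Delta_p|p^{-\vartheta}\Big)\Big).
\end{equation}
Multiplying $\xi$ by a fixed character preserves Haar measure. So, for each finite set of primes, almost surely a countable dense set of twists at these primes gives sequences $x(qk+b_0)\overline{x(q)}$ in $\Sigma_j$. By \eqref{conv} the sequence depends continuously in $E$ on the twist, so all twists do. We can therefore fix $\xi$ satisfying \eqref{generic}, with $\xi(p)=1$ for $p\mid q$, such that \emph{every modification of $\xi$ at finitely many primes $p\nmid q$ gives an element of $\Sigma_j$}.

All our modifications have the form
\[
x(p)=\frac{\xi(p)+w}{1+\bar w\xi(p)}=w+(1-|w|^2)\sum_{r\ge1}(-\bar w)^{r-1}\xi(p)^r,\qquad|w|\le\tfrac12.
\]
We call this \emph{tilting by $w$}. It gives $|x(p)|=1$ and $|\Delta_p|\le4|w|$. If the primes of a class $b$ in $C'$ are tilted by $w$, where $C\subset B_N$ is an interval, then \eqref{generic} gives
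\begin{equation}\label{tilt}
\sum_{p\in C',\ p\equiv b}(\Delta_p-w)\ll|w|N^{1/2+\delta}.
\end{equation}
When $p\in I'$ for a segment $I$ with exponent $\theta$, we shall always have
\begin{equation}\label{budget}
|\Delta_p|\ll p^{\theta+3\delta-1}.
\end{equation}
Suppose changes have been made only up to stage $l$, and let $\vartheta$ be the largest exponent in stages $i,\dots,l$. Then \eqref{conv} and \eqref{budget} give
\begin{equation}\label{size}
\|x\one_b\|_{[1,y]}+\|\mu x\one_b\|_{[1,y]}\ll_{T_i}y^{\vartheta+4\delta}.
\end{equation}

\subsection{Active stages}
Values at primes are chosen interval by interval in the theory of Helson zeta-functions \cite{Seip,BR}. Here we do so in order to prescribe sums over all integers.

\begin{lem}\label{rat}
Let $[T,T')$ be a maximal run of stages in which the rational index $j$ is active. Suppose that the earlier changes obey \eqref{budget}. Given patterns on the segments $I\subset[T,T')$, one can tilt the primes in each $I'$, obeying \eqref{budget}, so that $x$ follows the patterns. The values in $I'$ depend continuously on the patterns up to and including $I$, and on no later ones.
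\end{lem}

\begin{proof}
The exponent $\theta\ge1/2+\kappa/2$ is constant on the run. Put $\theta_1=\theta+3\delta$ and $\beta_0=\vartheta_0+4\delta$, so that $\theta_1-\beta_0\ge\kappa/5$. Let $\xi_1$ be the function at the start of the run. By \eqref{generic} or \eqref{size}, the norms of $\xi_1\one_b$ and $\mu\xi_1\one_b$ on $[1,y]$ are at most $T^\delta y^{\beta_0}$.

Let $a$ be the union of the patterns, extended by zero. Put $\tilde a(y)=q^{-1}a(\lfloor(y-b_0)/q\rfloor)$ and
\[
a_b(y)=\sum_{e:\ eb_0\equiv b}\frac{\mu(e)\xi_1(e)}e\,\tilde a(y/e).
\]
M\"obius inversion gives
\begin{equation}\label{mob}
\tilde a(y)=\sum_e\frac{\xi_1(e)}e\,a_{b_0/e}(y/e),
\end{equation}
where $b_0/e$ is taken modulo $q$. The supremum and the variation of $\tilde a$ on $[y,2y]$ are $O(y^{\theta-1+\delta})$. Partial summation over dyadic ranges of $e$ thus gives
\[
a_b(y)\ll T^\delta y^{\theta-1+\delta}\le y^{\theta_1-1-\delta}\quad(y\ge qT+b_0),
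\]
and $a_b$ vanishes for smaller $y$.

Write $x=\xi_1*F$, so that $F(p)=\Delta_p$ for the primes tilted in this run. Go through the fine intervals $C\subset B_N$ in increasing order. Tilt the primes of class $b$ in $C'$ by
\[
w=\frac1{\#\{p\in C':p\equiv b\}}\Big(\int_{C'}a_b(y)\,dy-\sum_{\substack{m\in C',\ m\equiv b\\ m\text{ composite}}}F(m)\Big).
\]
The last sum involves only primes already treated. We show by induction that
\begin{equation}\label{ind}
|\Delta_p|\le p^{\theta_1-1}/\log p.
\end{equation}
It is enough to prove that, as $T\to\infty$,
\begin{equation}\label{comp}
\sum_{m\in C'\text{ composite}}|F(m)|=o\big(|C|N^{\theta_1-1}(\log N)^{-2}\big).
\end{equation}
For integers composed of primes already treated, \eqref{ind} gives
\[
\sum_{m>1}|F(m)|m^{-\theta_1}\ll\sum_{p\ge T}\frac1{p\log p}=o(1),\qquad\sum_{h\text{ squarefull}}|F(h)|h^{-1/2}\ll1.
\]
Write $m=hm_1$ with $h$ squarefull, $m_1$ squarefree and $(h,m_1)=1$.
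\begin{itemize}
\item The terms with $h>N^{1/10}$ contribute $\ll N^{\theta_1}\sum_{h>N^{1/10}}|F(h)|h^{-\theta_1}\ll N^{\theta_1-\kappa/20}$. This is enough since $\gamma<\kappa/20$.
\item Suppose $m_1$ has a prime factor $p\ge N^{1/10}$, and write $m=pm'$ with $m'>1$. Summing over $p$ by Brun--Titchmarsh gives $\ll|C|N^{\theta_1-1}(\log N)^{-2}\sum_{m'>1}|F(m')|m'^{-\theta_1}$.
\item Otherwise $m_1\ge N^{9/10}$ has all its prime factors below $N^{1/10}$. They include three disjoint groups, each with product at least $N^{1/10}$. Hence $\prod_{p\mid m_1}\log p\gg(\log N)^3$ whenever $F(m_1)\neq0$. Summing trivially over $m_1$, and then over $h$, gives $\ll|C|N^{\theta_1-1}(\log N)^{-3}$.
\end{itemize}
This proves \eqref{comp} and \eqref{ind}.

Let $\Xi_b$ be the measure $F\one_b\one_{(1,\infty)}-a_b(y)\,dy$. On each $C'$ it has total variation $O(N^{\theta_1-\gamma})$, and by \eqref{tilt} total mass $O(N^{\theta_1-1/2+\delta})$. Hence, for $y<qT'+b_0$, \eqref{interp} gives
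\[
|\Xi_b|([1,y])\ll y^{\theta_1},\qquad\|\Xi_b\|_{[1,y]}\ll y^{\theta_1-\gamma/2}.
\]
By \eqref{mob},
\[
x\one_{b_0}-\tilde a(y)\,dy=\xi_1\one_{b_0}+\sum_e\xi_1(e)\cdot(\Xi_{b_0/e}\text{ dilated by }e).
\]
Take the norm on $[1,y]$, where $y\ge T$, and put $Y=y^{\gamma/4}$. The terms $e\le Y$ contribute $O(y^{\theta_1-\gamma/4})$. For $e>Y$ we sum over $e$ first. Minkowski's inequality bounds this part by
\[
\sum_b\int_{v\le y/Y}T^\delta(y/v)^{\beta_0}\,d|\Xi_b|(v)\ll y^{\theta_1+\delta}Y^{\beta_0-\theta_1}.
\]
The total is $O(y^{\theta+4\delta-\gamma\kappa/20})=o(y^{\theta-g})$, as required.
\end{proof}

\section{Other lemmas}

\subsection{Iterated sums on a segment}
Let $V_1,\dots,V_n$ be copies of $\C^J$. For $w\subset\{1,\dots,n\}$ let $V_w=\bigotimes_{i\in w}V_i$, with $V_\emptyset=\C$. We make $\bigoplus_wV_w$ an associative algebra with unit $1$. For non-empty $w,w'$, the product of $u\in V_w$ and $u'\in V_{w'}$ is $u\otimes u'$ if $\max w<\min w'$, and zero otherwise. We write $|u|$ for the largest modulus of a coordinate.

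Fix a segment $I\subset B_N$ in $[T_0,T_*)$. For $k\in I$ put
\[
e_i(k)=(1,t,\dots,t^{J-1})\in V_i,\qquad t=(k+\alpha_i-k_I)/|I|.
\]
For sequences $y_1,\dots,y_n$ define the ordered product
\[
\Sig(\bm y)=\prod_{k\in I}\Big(1+\sum_iy_i(k)e_i(k)\Big).
\]
Its $w$-component is the sum of $\bigotimes_{i\in w}y_i(k_i)e_i(k_i)$ over strictly increasing tuples $(k_i)_{i\in w}$ in $I$. We shall take $y_i=x_i/\rho_i$, where
\[
\rho_i=N^{\theta_i-8\eta}\quad(i\text{ active}),\qquad\rho_j=N^{\theta_j+2\eta}\quad(j\text{ passive}).
\]
If $j$ is passive, put $P(k)=\sum_{l\in I,\,l<k}y_j(l)e_j(l)$, and let $P$ be the sum over all of $I$. For active $i$ put $U_i=V_i\oplus V_{\{i,j\}}$ and
\[
\tilde e_i(k)=\begin{cases}e_i(k)+P(k)e_i(k),&i>j,\\ e_i(k)-e_i(k)P(k+1),&i<j.\end{cases}
\]
If no index is passive, put $P=0$, $U_i=V_i$ and $\tilde e_i=e_i$.

We use only every second cell of $I$. As $R$ is large, we can mark $4^n(J+1)^n$ successive \emph{windows} in $I$. Each contains $R_0=2(J+J^2)+J$ \emph{test cells}, and each test cell is preceded by its own \emph{group} of $J$ further cells. One more group follows the last window.

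\begin{lem}\label{passive}
Suppose that the changes before $I$ obey \eqref{budget}. If $j$ is passive on $I$, one can tilt primes $p\equiv b_0$ in $I'$, obeying \eqref{budget}, so that:
\begin{enumerate}
\item[(a)] $\|y_j\|_I\le1$;
\item[(b)] for each active $i$ and each window, every $u\in U_i$ equals $\sum_ka(k)\tilde e_i(k)$, where $a$ is supported in the window, constant on cells, linear in $u$, and $|a|\le N^{7\eta}|u|/|I|$;
\item[(c)] $\sum_{p\in I'}\Delta_pp^{-s_j}\ll N^{\Theta-1/2+\delta-\sigma_j}$ on $K$.
\end{enumerate}
Statement (b) also holds when no index is passive.
\end{lem}

\begin{proof}
Put any probability measures on $J$ pairwise non-adjacent cells. The $J$ means of $e_i$ form a matrix with bounded inverse, since its determinant is a mean of positive Vandermonde determinants of size $\gg1$. This proves (b) when no index is passive.

Let $j$ be passive with exponent $\theta$. By \eqref{size}, applied to the present and previous stages, $\|x_j\|_I\le N^{\theta+\eta+5\delta}$. So (a) holds both before and after any tilting that obeys \eqref{budget}. In particular $P(k)\ll1$.

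Put $\varrho=N^{-3\eta}$, and assign to each test cell a vector $v\in V_j$ with $|v|\le\varrho$. Tilt the primes $qk+b_0$, with $k$ in a group, using one value of $w$ for each cell. By the first paragraph we can make $\sum w\,e_j(k)$, taken over these primes, equal to any vector of size $O(\varrho\rho_j)$, with $|w|\le N^{\theta-1}$. No other term in $I$ changes. By \eqref{tilt} and partial summation, $\sum\Delta_pe_j(k)$ differs from that vector by $O(N^{\theta-1/2+\delta})$.

We can thus add $v+O(N^{-1/2})$ to $P(k)$ on each test cell, and use the last group to bring the total of the main terms back to zero. Then $\sum_{p\in I'}\Delta_pe_j(k)\ll N^{\theta-1/2+\delta}$. Taylor's formula gives (c), since $\delta J\ge1$.

It remains to choose the vectors $v$. Take them independently and uniformly at random. Fix $i$ and a window. The mean of $\tilde e_i$ over the $r$th test cell is, up to the order of the tensor factors,
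\[
u_r=u_r^0\pm v_r\otimes\bar e_r+O(N^{-1/2}).
\]
Here $\bar e_r$ is the mean of $e_i$, and $u_r^0\ll1$ is fixed and has $V_i$-component $\bar e_r$. Let $\phi=(\phi_0,\phi_1)$ be a unit functional on $V_i\oplus V_{\{i,j\}}$. If $|\phi_1|$ is below a small constant, then $\max_r|\phi(u_r)|\gg1$. Otherwise, by the first paragraph, the functional $v\mapsto\phi_1(v\otimes\bar e_r)$ has norm $\gg1$ for all but at most $J-1$ values of $r$. So for any fixed $C_0$,
\[
\mathbb P\Big(\max_r|\phi(u_r)|\le C_0\varrho^2\Big)\ll\varrho^{2(R_0-J+1)}.
\]
The unit functionals have a $\varrho^2$-net with $O(\varrho^{-4(J+J^2)})$ points. Take $C_0$ large. With probability $1-O(\varrho^2)$ we then have $\max_r|\phi(u_r)|\ge\varrho^2$ for all unit $\phi$, all $i$ and all windows. In that case the map $\C^{R_0}\to U_i$ with columns $u_r$ has a right inverse of norm $O(N^{6\eta})$. This proves (b).
\end{proof}

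Let $\cN$ be the sum of the $V_w$ with $w\ne\emptyset$, omitting $w=\{j\}$ if $j$ is passive. The \emph{rational components} are those where all indices in $w$ are rational.

\begin{lem}\label{steer}
Let the passive sequence, if any, be as in Lemma \ref{passive}. For $c\in\cN$ with $|c|\le1$ there are patterns for the active indices, continuous in $c$, such that whenever the $x_i$ follow them,
\begin{equation}\label{sig}
\Sig(\bm y)(1-P)=1+c+\mathrm{Err},\qquad\mathrm{Err}\in\cN,\quad|\mathrm{Err}|\le\tfrac12.
\end{equation}
The patterns of rational indices depend only on the rational components of $c$.
\end{lem}

\begin{proof}
Write $c=\sum c_\pi\pi$ in the standard basis. Order the basis vectors $\pi\in V_w$ so that $\min w$ is non-increasing. Then $1+c=\prod(1+c_\pi\pi)$, since all cross terms vanish.

Each $\pi\in V_w$ is a product $\pi_1\cdots\pi_r$ of basis vectors of the spaces $U_i$, one for each active $i\in w$: if the passive index lies in $w$, attach it to a neighbour in $w$. When $u^2=v^2=vu=0$ we have
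\[
(1+u)(1+v)(1-u)(1-v)=1+uv.
\]
By iteration, $1+c_\pi\pi$ is a product of at most $4^n$ factors $1\pm\pi_l$, where one chosen $\pi_l$ is replaced by $c_\pi\pi_l$. If $w$ contains an irrational index, we put $c_\pi$ on such an index. In this way $1+c$ becomes a product of factors $1+u$ with $u\in U_i$ and $|u|\le1$. Give each factor its own window, in order, and represent $u$ by Lemma \ref{passive}(b). This yields sequences $a_i$ with disjoint supports and $|a_i|\le N^{7\eta}/|I|$. The $\rho_ia_i$ are patterns with the stated dependence on $c$.

Suppose first that $y_i=a_i$ for all active $i$, and put $h_k=1+P(k)$, so that $h_k^{-1}=1-P(k)$. If $i$ is the index acting at $k$, direct multiplication gives
\[
h_k\big(1+a_i(k)e_i(k)+y_j(k)e_j(k)\big)h_{k+1}^{-1}=1+a_i(k)\tilde e_i(k).
\]
(Without a passive index, put $y_j=0$.) Multiply these identities over $k\in I$. As $U_iU_i=0$, each window gives its factor $1+u$. Hence $\Sig(\bm y)(1-P)=1+c$.

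In general $\|y_i-a_i\|_I\le N^{8\eta-g}$ and $\|a_i\|_I\le N^{7\eta}$. Lemma \ref{var}(a),(b) gives $\mathrm{Err}\ll(\log N)^nN^{8n\eta-g}=o(1)$. The $\{j\}$-component of the left side of \eqref{sig} is $P-P=0$, so $\mathrm{Err}\in\cN$.
\end{proof}

\subsection{A Dirichlet polynomial approximation lemma}

\begin{lem}\label{target}
Given $T$ and $\varepsilon_1>0$, there are finitely many segments $I\subset[T,\infty)$ and numbers $|b_I|\le k_I^\nu$ such that
\[
\max_{\vs\in K}\Big|\sum_Ib_Ik_I^{-(s_1+\dots+s_n)}-1\Big|<\varepsilon_1.
\]
\end{lem}

\begin{proof}
Let $Q$ be a closed rectangle in $0<\Re w<\nu$ that contains all the sums $s_1+\dots+s_n$. If the lemma fails, Hahn--Banach gives a complex measure $\mu$ on $Q$ such that $\Phi(u)=\int e^{-uw}d\mu(w)$ satisfies
\[
\sum_{I\subset[T,\infty)}k_I^\nu|\Phi(\log k_I)|<|\mu(Q)|.
\]
Each derivative of $\Phi$ is bounded for $u\ge0$, and near $u$ the points $\log k_I$ have spacing $\asymp e^{-\delta u}$. Lagrange interpolation at $\lceil\nu/\delta\rceil$ neighbouring points gives $\Phi(u)\ll e^{-\nu u}$. So $\int_0^\infty\Phi(u)e^{uz}du$ is holomorphic for $\Re z<\nu$. For $\Re z<0$ it equals $\int(w-z)^{-1}d\mu(w)$, which is holomorphic off $Q$. Together they define an entire function that vanishes at infinity, and hence everywhere. The coefficient of $1/z$ at infinity gives $\mu(Q)=0$, a contradiction.
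\end{proof}

\section{A proof of the fundamental lemma, Lemma \ref{fund}}

\paragraph{Initial step.}
For rational $j$ let $x_j^0$ be the sequence given by the function $\xi$ of Section \ref{secrat}. For irrational $j$ take any $x_j^0\in\Sigma_j$. The function $Z(\vx^0)$ is a uniform limit on $K$ of entire functions. So there is a polynomial $f_0$ with
\begin{equation}\label{f0}
\max_K|Z(\vx^0)+f_0-f|<\varepsilon/2.
\end{equation}
Put $A=n(1+\max_K\max_j|\sigma_j|)$. For unimodular sequences all the sums $Z_{i,l}$ over subintervals of $[0,X)$ are $O(X^A)$. Choose the parameters of Section \ref{setup} so that also
\[
\nu+8n\eta+\delta\deg f_0<n\Theta,\qquad J>\deg f_0,\qquad\delta J\ge3A+2.
\]
For a segment $I\subset B_N$, Taylor's formula gives
\begin{equation}\label{taylor}
Z_{i,l}(I)=(\Lambda_{i+1}\otimes\dots\otimes\Lambda_l)\big(\Sig(\bm y)_{\{i+1,\dots,l\}}\big)+O(N^{-2A-2}),
\end{equation}
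where
\[
\Lambda_m(u_0,\dots,u_{J-1})=\rho_mk_I^{-s_m}\sum_{r<J}\binom{-s_m}r\Big(\frac{|I|}{k_I}\Big)^ru_r.
\]
Let $0<\varepsilon_1<1$. Apply Lemma \ref{target} with $T=T_H$, and take $T_{H+1}$ beyond all its segments. Put $b_I=0$ for the other segments. Expanding $f_0$ in the polynomials $\prod_m\binom{-s_m}{r_m}$, we find $c_I^*\in V_{\{1,\dots,n\}}$ with
\[
(\Lambda_1\otimes\dots\otimes\Lambda_n)(c_I^*)=b_Ik_I^{-(s_1+\dots+s_n)}f_0(\vs).
\]
All exponents in stage $H$ equal $\Theta$, so $c_I^*\ll N^{\nu+\delta\deg f_0-n\Theta+8n\eta}$. Thus $|c_I^*|\le1/2$. Since $n\ge2$, we have $c_I^*\in\cN$.

\paragraph{Recursion step.}
We construct sequences for which $c+\mathrm{Err}=c_I^*$ in \eqref{sig}, on every segment of $[T_0,T_*)$.

First treat the rational indices, going through the segments in increasing order. On $I$, fix the passive sequence, if any, by Lemma \ref{passive}. By Lemmas \ref{steer} and \ref{rat}, the rational components of $c$ determine the other rational sequences on $I$ continuously. These in turn determine the rational components of $\mathrm{Err}$, which involve no other sequences. So $c\mapsto c_I^*-\mathrm{Err}$, restricted to the rational components, is a continuous self-map of a closed unit polydisc. Choose a fixed point by Brouwer's theorem. Later changes concern larger primes and do not affect $I$.

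The rational sequences are now fixed, and they lie in $\Sigma_j$ because only finitely many primes were changed. Treat the remaining components of $c$ on all segments simultaneously. By Lemmas \ref{steer} and \ref{irr} they determine the irrational sequences $x_j\in\Sigma_j$ continuously, and they leave the rational patterns unchanged. A second use of Brouwer's theorem solves the remaining equations.

Since $c_I^*P=0$, on every segment we now have
\[
\Sig(\bm y)=(1+c_I^*)(1+P)=1+c_I^*+P.
\]
By \eqref{taylor},
\begin{equation}\label{top}
Z_{0,n}(I)=b_Ik_I^{-(s_1+\dots+s_n)}f_0(\vs)+O(N^{-2A-2}),
\end{equation}
and
\begin{equation}\label{rest}
Z_{i,l}(I)\ll N^{-2A-2}
\end{equation}
for all other $i<l$, except for $Z_{j-1,j}(I)$ when $j$ is passive.

\paragraph{Conclusion step.}
Summing \eqref{chen} over the segments and using \eqref{top} and \eqref{rest}, we get
\begin{equation}\label{sum}
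W_n(T_*)=W_n(T_0)+f_0(\vs)+\mathcal G+O(\varepsilon_1+T_0^{-1}).
\end{equation}
Here $\mathcal G=0$ if $\alpha_n$ is irrational, and otherwise
\[
\mathcal G=\sum_{I\subset[T_0,T_L)}W_{n-1}(k_I)\,Z_{n-1,n}(I).
\]
To estimate this, let $x'$ be the multiplicative function of the index $n$ at the end of its period. By \eqref{generic} and \eqref{conv}, for each character $\chi$ modulo $q$ the Dirichlet series $L(s,\chi\xi)$ and $L(s,\chi x')$ converge for $\Re s>1/2$. They differ by finitely many Euler factors. Lemma \ref{passive}(c) and $\Theta+2\delta<1$ give
\begin{align*}
L(s_n,\chi x')&=L(s_n,\chi\xi)\exp\Big(\chi(b_0)\sum_p\Delta_pp^{-s_n}+O(T_0^{1-2\sigma_n})\Big)\\
&=L(s_n,\chi\xi)+O(T_0^{1/2-\sigma_n}).
\end{align*}
Pick out the class $b_0$ by orthogonality. The functions $x'$ and $\xi$ agree below $qT_0+b_0$. Estimating the tail of $\xi$ from $k=T_0$ by \eqref{generic}, and that of $x'$ from $k=T_L$ by \eqref{size}, we obtain
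\[
G:=Z_{n-1,n}([T_0,T_L))\ll T_0^{1/2+\kappa/2-\sigma_n}.
\]
It follows that $Z_{n-1,n}([X,T_L))\ll X^A$ for $T_0\le X\le T_L$. In this period $W_{n-1}$ changes by $O(N^{-A-2})$ across each segment, by \eqref{chen} and \eqref{rest}. Partial summation and Lemma \ref{cont} now give
\[
\mathcal G=W_{n-1}(T_0)\,G+O(T_0^{-1})\ll T_0^{-\kappa/2}.
\]

On $[0,T_0)$ each $x_j$ is within $\varepsilon_1$ of $x_j^0$ in the norm of $E$. So Lemma \ref{cont} gives $W_n(T_0)=Z(\vx^0)+O(\varepsilon_1)$ for large $T_0$.

No index is passive in the last stage. Hence \eqref{chen} and \eqref{rest} give $W_i(T_*)\ll T_{nL}^A$ for $i<n$. By Lemma \ref{irr} and \eqref{size}, $\|x_j\one_{[T_*,\infty)}\|_E\ll T_*^{-\kappa/4}$ for every $j$. So by \eqref{chen} and Lemma \ref{cont},
\[
Z(\vx)-W_n(T_*)\ll T_{nL}^AT_*^{-\kappa/4}\le\varepsilon_1.
\]
Together with \eqref{sum} this shows that $Z(\vx)=Z(\vx^0)+f_0+O(\varepsilon_1)$ on $K$. For small $\varepsilon_1$ the lemma follows from \eqref{f0}. \qed

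\section{A tail estimate and the proof of Lemma \ref{limit}}

Let $\zeta_{\ge X}(w_1,\dots,w_r)$ be the continuation of a multiple Hurwitz series, with fixed parameters, restricted to $k_1\ge X$.

\begin{lem}\label{tail}
Fix $C>1$ and $\lambda>0$. If $T$ is large, $X\ge T^{1+\lambda}$ is an integer, $|\Re w_j|\le C$ and $T/C\le\Im w_j\le CT$, then $\zeta_{\ge X}$ is holomorphic and
\[
\zeta_{\ge X}(w_1,\dots,w_r)\ll(X/T)^rX^{-\Re(w_1+\dots+w_r)}.
\]
\end{lem}

\begin{proof}
We may take $C>2$, so that the region contains points of absolute convergence. For fixed real $a$, fixed large $B$ and $y\ge X$, Euler--Maclaurin summation gives
\[
\zeta(w_r,y+a)=\sum_{b=-1}^{B-1}c_b(w_r)y^{-w_r-b}+O(T^{B+1}y^{-\Re w_r-B}).
\]
Here $c_{-1}(w)=1/(w-1)$, and for $b\ge0$, $c_b$ is a polynomial of degree at most $b$. Thus $c_b(w_r)\ll T^b$. The remainder is holomorphic, and is below any given power of $1/y$ if $B$ is large. This settles $r=1$.

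For $r\ge2$, sum over $k_r$ using $y=k_{r-1}+\alpha_{r-1}$ and $a=1+\alpha_r-\alpha_{r-1}$. We obtain
\[
\sum_bc_b(w_r)\,\zeta_{\ge X}(w_1,\dots,w_{r-2},w_{r-1}+w_r+b),
\]
plus an absolutely convergent series that is below any given power of $1/X$. The identity persists by analytic continuation. Induction finishes the proof, since $\sum_b(T/X)^b\ll X/T$.
\end{proof}

\noindent\emph{Proof of Lemma \ref{limit}.}
Put $x_j(k)=(k+\alpha_j)^{-i\tau_j(\vt)}$. Let $X\asymp T^{1+\kappa}$ be a power of two with $X\ge T^{1+\kappa}$. Each $\tau_j(\vt)$ has density $O(1/T)$ on an interval $[0,O(T)]$. The Montgomery--Vaughan mean value theorem \cite{MV} therefore gives $\Ex|x_j(I)|^2\ll|I|(1+N/T)$ for dyadic intervals $I\subset B_N$. By Lemma \ref{var}(c),
\begin{equation}\label{tight}
\Ex\|x_j\one_{[M,X)}\|_E\ll M^{-\kappa/4},\qquad\Ex\|x_j\one_{[0,X)}\|_E\ll1.
\end{equation}
Outside an event of probability $O(1/C)$, all $\tau_j(\vt)$ lie in $[2T/C,CT/2]$. There analytic continuation of \eqref{chen} gives
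\begin{equation}\label{split}
\zeta_n(\vs+i\vtau;\val)=W_n(X)+\sum_{j=0}^{n-1}W_j(X)\,\zeta_{\ge X}(s_{j+1}+i\tau_{j+1},\dots,s_n+i\tau_n).
\end{equation}
By Lemmas \ref{cont} and \ref{tail}, the $j$th term of the sum is $\ll_CX^{-1/2}\prod_{l\le j}\|x_l\one_{[0,X)}\|_E$. So the sum tends to zero in probability. By \eqref{tight} and Lemma \ref{cont}, also $W_n(X)-W_n(M)\to0$ in probability as $M\to\infty$, uniformly in $T$ with $X\ge M$.

For fixed $M$, Weyl's criterion and the hypothesis on $\vtau$ show that $(x_j(k))_{j\le n,\,k<M}$ converges in distribution to $(X_j(k))_{j\le n,\,k<M}$. Finally, the truncations of $Z(X_1,\dots,X_n)$ converge almost surely in $C(K)$. Letting first $T$ and then $M$ tend to infinity proves the lemma. \qed

\section{Proof of Theorem \ref{T2}}

Call a function \emph{split} if it is the product of a holomorphic function of $s_1,\dots,s_j$ and one of $s_{j+1},\dots,s_n$, for some $0<j<n$. Put $S_j=\sum_{l\le j}(\sigma_l-1)$, with $S_0=0$. Choose a small closed polydisc $K_0\subset K$ and $c>0$ such that, on $K_0$, we have $S_n>c$ and no $S_j$ equals $c$.

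Consider $W_n(X)$ with $x_j(k)=(k+\alpha_j)^{-it_j}$. For each $j<n$ with $S_j>c$ in turn, write $\one_{k_j<k_{j+1}}=1-\one_{k_j\ge k_{j+1}}$ and set aside the split term coming from the $1$. This expresses $W_n(X)$ as at most $n-1$ split functions, plus or minus a sum over tuples with
\[
k_j<k_{j+1}\ \text{ if }S_j<c,\qquad k_j\ge k_{j+1}\ \text{ if }S_j>c.
\]
We claim that this last sum is bounded, uniformly in $X$ and $\vt$. Let $k_j\in B_{N_j}$ be such a tuple and let $u\ge0$. Every maximal run $\{a+1,\dots,b\}$ in $\{j:\log N_j>u\}$ has $S_a<c<S_b$. So the sum of $\sigma_j-1$ over the run is at least some fixed $c'>0$. Integrating over $u$ gives $\prod_jN_j^{1-\sigma_j}\le(\max_jN_j)^{-c'}$, which is summable over the $N_j$.

Now use \eqref{split}. Its term $j=0$ is $o(1)$ by Lemma \ref{tail}, and its terms $0<j<n$ are split. So, for a set of shifts of density one, $\zeta_n(\vs+i\vt;\val)$ is on $K_0$ within a fixed constant of a sum of $2n$ split functions.

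Suppose the theorem is false. Apply the resulting approximations to $Yf$, divide by $Y$ and let $Y\to\infty$. Then every polynomial $f$ is a uniform limit on $K_0$ of sums of $2n$ split functions. Consider the $r^n$ Taylor coefficients, at the centre of $K_0$, of degree less than $r$ in each variable. For such sums they lie in finitely many images of polynomial maps in at most $4nr^{n-1}$ variables. For $r>4n$ these images lie in a proper algebraic subset of $\C^{r^n}$, which is closed. This is a contradiction. \qed

\section{Questions and generalizations}

\subsection{What about one variable?}
The assumption $n\ge2$ was used only to ensure that $c_I^*\in\cN$ when an index is passive. So the proof of Theorem \ref{T1} also applies to $n=1$ with $\alpha_1$ irrational. For $n=1$ and $\alpha_1=1$ the statement is false, since shifts of $\zeta$ cannot approximate a function with an isolated zero with positive density.

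\subsection{Is $\Omega_n$ the exact region of universality?}
Theorem \ref{T2} shows that the face $\sigma_1+\dots+\sigma_n=n$ cannot be crossed. On and beyond the other faces the random series has infinite mean square. We expect that universality with positive density fails beyond them too, but we have not proved this.

\end{document}
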